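\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{example}{Example}
\def\mc{\mathcal}
\def\RA{R^*_{\mathfrak A}}
\def\RAD{R^*_{\mathfrak A,\mathfrak D}}
\def\RL{R^*_{\mathfrak L}}
\def\bm{\boldsymbol}
\allowdisplaybreaks

\begin{document}

\title{Device-to-Device Coded Caching with Many Distinct Cache Sizes: Exact Trade-offs and NP-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the minimum worst-case delivery load of a device-to-device (D2D) caching network whose $K$ users have different cache sizes. With uncoded placement, this load has been known for three users, for nearly equal caches, and for very small or very large total memory. A new lower bound is derived from a recursion on functions of one variable. It holds for every cache profile, every delivery scheme and every linear placement, including placements that code across files. A caching scheme built on a binary tree meets the uncoded-placement version of the bound on a full-dimensional set of profiles, which contains every heterogeneity level up to order $K^{1/4}$. These exact results are then used to show that computing the optimal load for a given cache profile is NP-hard. The hardness holds for uncoded placement with XOR delivery, for uncoded placement with arbitrary delivery, and for linear placement. Hence, unless $\mathrm P=\mathrm{NP}$, the closed form known for equal caches has no efficiently computable extension to distinct caches. The same is true for server-based delivery.
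\end{abstract}

\begin{IEEEkeywords}
Coded caching, device-to-device communication, unequal cache sizes, linear placement, computational complexity.
\end{IEEEkeywords}

\section{Introduction}

Coded caching \cite{MN} fills the users' memories ahead of time so that one transmission can later serve several requests. In its D2D form \cite{JCM}, the users make these transmissions themselves. For equal cache sizes and uncoded placement, the optimal load has a closed form for server-based delivery \cite{WTP,YMA} and for one-shot D2D delivery \cite{Yapar}. For arbitrary placement, it is known within constant factors \cite{YMA2,Yapar}.

Real devices have unequal memories. References \cite{Wang,Yang} have proposed server-based schemes for this case, and \cite{Daniel,IZYserver} have optimized such schemes by linear programming. Reference \cite{Cao} has solved the two-user problem, and \cite{Umbrella} has given a converse for uncoded placement. The closest work is that of Ibrahim, Zewail and Yener \cite{IZY}, who bound the D2D load from both sides by linear programs of exponential size. They sort the cache profiles into heterogeneity levels $0,\dots,K-2$. They find closed forms at level $0$, and at all levels when the total memory is at most two libraries or at least $K-1$ libraries. The positive levels with intermediate memory are left open.

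A natural aim of this line of work is a formula, or an efficient algorithm, that maps a cache profile to its optimal load. We show that neither exists unless $\mathrm P=\mathrm{NP}$. Finding the best delivery for a \emph{given} placement is known to be hard \cite{Asghari}, because a placement can encode a graph. That argument does not apply here. The input is only $K$ numbers and the placement is optimized, so a hardness proof has to determine the optimum exactly on a rich family of profiles.

We do this in three steps. First, we assign a price to each user's memory and process the users one at a time, which gives a converse for all linear placements. Second, we turn the same recursion into a caching scheme, and prove that it is optimal on an open part of the region left unresolved in \cite{IZY}. Third, we choose prices for which the corner points of the trade-off record the subset sums of given integers. We do not determine the load for every profile, and our converses do not cover nonlinear placement.

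The converse uses several known ideas. Averaging over demands is from \cite{WTP,YMA}, and the accounting of a user's own transmission is from \cite{CDC}. One step uses Edmonds' greedy vector \cite{Edmonds}. For a group of equal users, the coefficients of our bound resemble those of the bounds for linear regenerating codes in \cite{PK,Duursma}, which Tian \cite{Tian} has recently proved for arbitrary codes.

Section \ref{sec_model} gives the model and Section \ref{sec_results} the results. Sections \ref{sec_scheme} and \ref{sec_ach} construct and analyze the scheme. Section \ref{sec_conv} proves the lower bounds and Section \ref{sec_hard} proves hardness. Sections \ref{sec_disc} and \ref{sec_concl} contain the discussion and conclusions.

\section{System Model}\label{sec_model}

\textit{Notation:} $[K]=\{1,\dots,K\}$ and $(x)_+=\max\{x,0\}$. For numbers $x_k$ and a set $\mc S$, $x(\mc S)=\sum_{k\in\mc S}x_k$. Derivatives of piecewise linear functions are left derivatives.

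The library $W=(W_1,\dots,W_N)$ consists of $N\ge K$ independent uniform files of $F$ bits. User $k$ stores a function $Z_k$ of $W$ with at most $m_kNF$ bits. We call $\bm m=[m_1,\dots,m_K]\in[0,1]^K$ the cache profile, and assume $\sum_k m_k\ge1$. Once the demand $\bm d\in[N]^K$ is announced, user $j$ broadcasts a function $X_j$ of $(Z_j,\bm d)$. User $k$ decodes $W_{d_k}$ from $Z_k$ and $X=(X_1,\dots,X_K)$.

\begin{Definition}
A load $R$ is achievable if, as $F\to\infty$, there are schemes in which for every demand $X$ has at most $(R+o(1))F$ bits and the error probability tends to zero.
\end{Definition}

\begin{Definition}
A placement is linear (class $\mathfrak L$) if each $Z_k$ is an $\mathbb F_2$-linear function of $W$. It is uncoded (class $\mathfrak A$) if each $Z_k$ is a subset of the bits of $W$. A delivery is in class $\mathfrak D$ if each signal is an XOR of equally long file pieces, one for each user in a set $\mc T$, and each piece is cached by the sender and by the other users in $\mc T$.
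\end{Definition}

Let $\RL(\bm m)\le\RA(\bm m)\le\RAD(\bm m)$ be the infima of the achievable loads in these classes. Delivery is unrestricted in the first two. The third is the value of the linear program O1 in \cite{IZY}. All three are at most $K$, are symmetric in the users, and are convex by memory sharing. If $m_K=1$, user $K$ can act as a server, and the problem is the server-based problem for users $1,\dots,K-1$.

\section{Main Results}\label{sec_results}

\subsection{Performance Bounds}

Let $V:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and piecewise linear, with $V(0)=0$. Put $\Phi(b)=b+V(b)$. For a \emph{price} $\lambda\ge0$, define
\begin{equation}\label{eq_step}
\theta(b)=\Phi^{-1}\big((\Phi(b)-\lambda)_+\big),\qquad y(b)=b-\theta(b),\qquad \mathsf T_\lambda V=V+y .
\end{equation}
These functions satisfy
\begin{equation}\label{eq_price}
y(b)+V(b)-V(\theta(b))=\min\{\Phi(b),\lambda\}.
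\end{equation}
When $V_k=\mathsf T_{\lambda_k}V_{k+1}$, we write $\theta_k,y_k$ for the maps in this step. We also write $\Phi_k(b)=b+V_k(b)$ and $u_k=1/\Phi_k'$, with $u_k(0)=0$. A group of $r$ large users will be described by
\begin{equation}\label{eq_U}
U_r(b)=\min_{s\in[r]}\Big\{\frac{r-s}{s}\,b+r(s-1)\Big\}.
\end{equation}

\begin{lemma}\label{lem_rec}
The maps $\theta_k$ and $y_k$ are nondecreasing, $V_k$ is again concave and nondecreasing, and
\begin{equation}\label{eq_u}
u_k(b)=\frac{u_{k+1}(b)}{1+u_{k+1}(b)-u_{k+1}(\theta_k(b))}.
\end{equation}
Moreover, $U_1=0$ and $\mathsf T_{2r}U_r=U_{r+1}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_rec}.
\end{proof}

In the next two theorems the users may be labeled in any order.

\begin{theorem}\label{thm_lin}
Let $n\le K$, $V_{n+1}=0$, and $V_k=\mathsf T_{\lambda_k}V_{k+1}$ for $k\in[n]$. For every $\bm m$ and $b>0$,
\begin{equation}
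b\,\RL(\bm m)+\sum_{k=1}^n\lambda_k\Big(m_k+\frac1N\Big)\ge V_1(b).
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec_lin}.
\end{proof}

Theorem \ref{thm_lin} holds even with a server. The next bound also accounts for the cost of having none. From now on, except in Section \ref{sec_lin}, we write $K=\ell+r$ and use
\begin{equation}\label{eq_chain}
V_{\ell+1}=U_r,\qquad V_k=\mathsf T_{\lambda_k}V_{k+1}\quad(k\in[\ell]).
\end{equation}
Users $1,\dots,\ell$ are called \emph{small} and the other $r$ users \emph{large}. The cost of a profile is
\[
c(\bm m)=\sum_{k\le\ell}\lambda_km_k+r\sum_{j>\ell}m_j .
\]

\begin{theorem}\label{thm_d2d}
Let $b>0$, $\beta_1=b$ and $\beta_{k+1}=\theta_k(\beta_k)$. Suppose that $y_k(\beta_k)\ge1+U_r(b)/r$ for all $k\in[\ell]$. Then, for every $\bm m$,
\begin{equation}\label{eq_d2d}
b\,\RA(\bm m)+c(\bm m)\ge V_1(b)+r .
\end{equation}
\end{theorem}
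\begin{proof}
See Section \ref{sec_d2d}.
\end{proof}

\subsection{Exact Characterization Results}

Let $B$ be the piecewise linear function with $B(s)=s(s+1)$ at $s=0,1,2,\dots$, so that $B'(z)=2\lceil z\rceil$. We use $z=B^{-1}(b)$ as a second coordinate, and write $\theta_k(z)$, $u_k(z)$ and $\Phi_k(z)$ in it. By (\ref{eq_U}),
\begin{equation}\label{eq_leaf}
\Phi_{\ell+1}(z)=2rz,\qquad u_{\ell+1}(z)=\lceil z\rceil/r\qquad(0<z\le r).
\end{equation}

Fix $\rho\in(0,1/2)$, and let $C_1$ be a large constant that depends only on $\rho$.

\begin{Definition}\label{def_adm}
Let $\ell\ge1$, $b=B(z_0)$, $w_k=\lambda_k/(2r)$ and $w_{\ell+1}=0$. The pair $(b,\bm\lambda)$ is admissible if, for some $\pi\in[\rho,1-\rho]$,
\[
w_k-w_{k+1}\ge6\quad(k\in[\ell]),\qquad r\ge C_1(\ell w_1)^2,\qquad|z_0-\pi r|\le2\ell w_1 .
\]
\end{Definition}

\begin{theorem}\label{thm_price}
For admissible $(b,\bm\lambda)$ and every $N\ge K$,
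\begin{equation}\label{eq_exact}
\min_{\bm m}\big\{b\,\RA(\bm m)+c(\bm m)\big\}=\min_{\bm m}\big\{b\,\RAD(\bm m)+c(\bm m)\big\}=V_1(b)+r .
\end{equation}
The infimum of $b\,\RL(\bm m)+c(\bm m)$ over profiles with $m_K=1$ differs from this value by at most $(r^2+\sum_k\lambda_k)/N$.
\end{theorem}
\begin{proof}
\textbf{Achievability}: The scheme is given in Section \ref{sec_scheme}. \textbf{Converse}: Theorems \ref{thm_lin} and \ref{thm_d2d} apply. Both parts are completed in Section \ref{sec_price}.
\end{proof}

Next, we state the result in terms of cache sizes. Let $m_1\le\dots\le m_K$ and
\[
\bar m=\frac{\sum_{j>\ell}m_j-1}{r-1}.
\]
The profile is at heterogeneity level $\ell$, in the sense of \cite{IZY}, if $m_\ell<\bar m\le m_{\ell+1}$.

\begin{theorem}\label{thm_size}
There is a constant $C=C(\rho)$ with the following property. Let $\bm m$ be at level $\ell\ge1$, with $\bar m\in[\rho,1-\rho]$. Suppose that consecutive terms of $m_1,\dots,m_\ell,\bar m$ differ by at least $C/r$, and that $\bar m-m_1\le1/(C\ell\sqrt r)$. Then, for every $N\ge K$,
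\begin{equation}\label{eq_size}
\RA(\bm m)=\RAD(\bm m)=\max_{(b,\bm\lambda)\text{ admissible}}\frac{V_1(b)+r-c(\bm m)}{b}.
\end{equation}
If also $m_K=1$, then $\RL(\bm m)$ is within $O(1/N)$ of this value.
\end{theorem}
\begin{proof}
\textbf{Achievability}: See Section \ref{sec_size}. \textbf{Converse}: This follows from Theorem \ref{thm_price}.
\end{proof}

These profiles form a set with nonempty interior in $[0,1]^K$ whenever $\ell$ is at most a small constant times $K^{1/4}$.

\subsection{Complexity of the Trade-off}

\begin{theorem}\label{thm_hard}
Consider the task of computing the optimal load within $2^{-p}$, given a rational profile $\bm m$ and an integer $p$ in unary. This task is NP-hard under polynomial-time Turing reductions for each of the following loads:
\begin{enumerate}
\item $\RAD(\bm m)$, with $N=K$;
\item $\RA(\bm m)$, with $N=K$;
\item $\RL(\bm m)$, with $N$ given in binary.
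\end{enumerate}
All three remain NP-hard for server-based delivery. Unconditionally, for infinitely many $K$, the trade-offs $\RA$ and $\RAD$ have $2^{\Omega(K^{1/4})}$ corner points.
\end{theorem}
\begin{proof}
See Section \ref{sec_hard}.
\end{proof}

\section{General Caching Scheme}\label{sec_scheme}

We first let user $K$ store the whole library and send every signal. All sizes are fractions of a file, and rounding them costs $o(F)$ bits.

The scheme is indexed by a binary tree. A node is a pair $(k,\mc P)$ with $\mc P\subseteq[k-1]$. For $k\le\ell$, its children are $(k+1,\mc P)$, called child $0$, and $(k+1,\mc P\cup\{k\})$, called child $1$. The \emph{state} of the node is obtained from $z_0$ by applying $\theta_i$ for $i\in\mc P$ in increasing order. We assume that all states lie in $(0,r-1]$. At a node with state $z$, put
\begin{equation}\label{eq_pq}
p=u_{k+1}(\theta_k(z)),\qquad q=u_{k+1}(z).
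\end{equation}

\subsection{Placement Phase}

Each node owns a part of every file, and the root owns the whole library. A node $(k,\mc P)$ with $k\le\ell$ gives a fraction $p$ of its part to child $1$, and user $k$ stores that fraction. The rest goes to child $0$.

A leaf with state $z$ has \emph{level} $s=\lceil z\rceil$. It places its part at users $\ell+1,\dots,K-1$ as in \cite{MN}, with each bit stored by $s-1$ of them.

\subsection{Delivery Phase}

We build the signals from the leaves upward. A leaf uses the delivery of \cite{MN}. Its signals serve all $s$-subsets equally, and their length per unit of its part is $(r-s)/s=1/u_{\ell+1}(z)-1$.

Now take a node with $k\le\ell$. Suppose that its children have signals of lengths $1/q-1$ and $1/p-1$ per unit of their parts. The signals of child $1$ then have total length $p(1/p-1)=1-p$, and user $k$ stores every piece in them. User $k$ lacks exactly $1-p$ of this node's part of $W_{d_k}$, namely the bits owned by child $0$. We XOR these bits onto the signals of child $1$, and leave the signals of child $0$ unchanged. By (\ref{eq_u}), the new length is
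\begin{equation}\label{eq_len}
(1-p)+(1-p)(1/q-1)=(1-p)/q=1/u_k(z)-1 .
\end{equation}
A fraction $q$ of this length serves user $k$.

The users already served by a signal must be able to cancel the added bit. Let $\mc T$ be the set of users served by a uniformly random signal bit of child $1$. Let $\mc S$ be the set of users in $\{k+1,\dots,K-1\}$ that store a uniformly random bit of child $0$. We call the node \emph{matched} if $\mc T$ and $\mc S$ can be coupled so that $\mc T\subseteq\mc S$. Such a coupling specifies which bits to add to which signals.

\begin{lemma}\label{lem_tree}
If every non-leaf node is matched, the scheme is in $(\mathfrak A,\mathfrak D)$, and its load and profile satisfy $bR+c(\bm m)=V_1(b)+r$.
\end{lemma}
\begin{proof}
The construction keeps every signal in class $\mathfrak D$ and delivers every missing bit. For a node with state $z$ and $\beta=B(z)$, let $J$ be $\beta$ times its signal length plus the cost of the memory that users $k,\dots,K-1$ spend on it. Both are measured per unit of its part. We claim that $J=V_k(\beta)$.

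At a leaf this is (\ref{eq_U}). At any other node, (\ref{eq_len}) and induction give
\[
J=(1-p)\big[y_k(\beta)+V_{k+1}(\beta)\big]+p\big[\lambda_k+V_{k+1}(\theta_k(\beta))\big].
\]
Since $\theta_k(\beta)>0$, both brackets equal $V_k(\beta)$ by (\ref{eq_price}). The memory of user $K$ adds the cost $r$.
\end{proof}

Finally, as in \cite{JCM}, we may split the library into slices and let a different large user be the sender in each slice. This changes neither $R$ nor $c(\bm m)$.

\subsection{Example}

\begin{example}
Let $\ell=1$, $r=4$, $\lambda_1=16$ and $b=9$, so $z_0=2.5$. Then $\theta_1(z_0)=0.5$, $y_1(b)=8$, $U_4(b)=11$ and $V_1(b)=19$. User $1$ stores $p=1/4$ of each file, and users $2,3,4$ store none of that part. The other three quarters are stored by the three pairs among users $2,3,4$.

Child $1$ sends three unicast signals of length $1/4$, and each also carries a quarter of $W_{d_1}$ that its receiver stores. Child $0$ sends one signal of length $1/4$. Thus $R=1$. Rotating the sender gives $\bm m=[\frac14,\frac58,\frac58,\frac58,\frac58]$. Theorem \ref{thm_d2d} reads $9\RA+16m_1+4\sum_{j>1}m_j\ge23$, so $\RA(\bm m)=1$.
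\end{example}

\section{Caching Scheme: Achievability}\label{sec_ach}

Throughout this section $(b,\bm\lambda)$ is admissible and $w=w_1$. Constants in $O(\cdot)$ depend only on $\rho$. Hence any term $O(\ell^2w^2/r)$ can be made as small as needed by the choice of $C_1$.

\subsection{Estimates for the Recursion}

Let $\bar w_k=\sum_{j\ge k}w_j$ and $I_k=\{z:|z-\pi r|\le2(\ell+k)w\}$.

\begin{lemma}\label{lem_est}
For $k\le\ell+1$ and $z\in I_k$,
\begin{equation}\label{eq_estu}
|r\,u_k(z)-z+\pi\bar w_k|\le2 .
\end{equation}
For $k\le\ell$ and $z\in I_k$, we have $\theta_k(z)\in I_{k+1}$ and
\begin{equation}\label{eq_estt}
\theta_k(z)=z-w_k+O(\ell w^2/r),\qquad\frac{d\theta_k}{dz}=1+O(\ell w/r).
\end{equation}
\end{lemma}
\begin{proof}
We show by downward induction that the left side of (\ref{eq_estu}) is at most $1+(\ell+1-k)\,O(\ell w^2/r)$. For $k=\ell+1$ this is (\ref{eq_leaf}).

Assume the bound for $k+1$. On $I_{k+1}$ we then have $u_{k+1}=\pi+O(\ell w/r)$, and so
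\begin{equation}\label{eq_slope}
\frac{d\Phi_{k+1}}{dz}=\frac{2\lceil z\rceil}{u_{k+1}(z)}=2r\big(1+O(\ell w/r)\big).
\end{equation}
For $z\in I_k$, the interval $[z-2w,z]$ lies in $I_{k+1}$. The equation $\Phi_{k+1}(z)-\Phi_{k+1}(\theta_k(z))=2rw_k$ therefore gives (\ref{eq_estt}). With $p,q$ as in (\ref{eq_pq}), we have $q-p=O(w/r)$, so (\ref{eq_u}) gives
\[
u_k(z)=q-q(q-p)+O(w^2/r^2)=(1-\pi)q+\pi p+O(\ell w^2/r^2).
\]
The main term is a convex combination. Hence the error in (\ref{eq_estu}) grows by only $O(\ell w^2/r)$.
\end{proof}

In particular, applying the maps $\theta_i$ for $i\in\mc P$ lowers a state by $w(\mc P)$, up to an error of at most $1/8$. All states of the tree lie in $(0,r-1]$.

\subsection{Matching the Signals to the Subfiles}

\begin{lemma}\label{lem_match}
Every non-leaf node is matched.
\end{lemma}
\begin{proof}
Fix a node $(k,\mc P)$. Let $\sigma$ and $\tau$ be the laws of the intersections of $\mc S$ and $\mc T$, respectively, with $\{k+1,\dots,\ell\}$. Both laws decide on users one at a time. Suppose that the users chosen before $j$ form the set $\mc Q$, and write $\sigma_j(\mc Q)$ and $\tau_j(\mc Q)$ for the probability of this event. Let $z$ and $z'$ be the states reached along $\mc Q$ from child $0$ and child $1$. By Section \ref{sec_scheme}, user $j$ is chosen with probability
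\[
p_j=u_{j+1}(\theta_j(z))\ \text{ under }\sigma,\qquad q_j=u_{j+1}(z')\ \text{ under }\tau .
\]
We have $|\theta_j(z)-z'-(w_k-w_j)|\le1/2$ and $w_k-w_j\ge6$. Lemma \ref{lem_est} gives
\begin{equation}\label{eq_gap}
\frac1r\le p_j-q_j\le\frac{2w}{r},\qquad q_j=\pi+O(\ell w/r),\qquad\frac{\sigma_j(\mc Q)}{\tau_j(\mc Q)}=1+O(\ell w/r).
\end{equation}
Define
\begin{align*}
g_j(\mc Q)&=\sigma_j(\mc Q)(p_j-\pi)-\tau_j(\mc Q)(q_j-\pi)\\
&=\sigma_j(\mc Q)(p_j-q_j)+\big(\sigma_j(\mc Q)-\tau_j(\mc Q)\big)(q_j-\pi).
\end{align*}
In the last line, the first term is at least $\tau_j(\mc Q)/(2r)$ and the second is $\tau_j(\mc Q)\,O(\ell^2w^2/r^2)$. Therefore
\[
0\le g_j(\mc Q)\le O(w/r)\,\tau_j(\mc Q).
\]

Let $\nu_j$ be the law that chooses each of $j+1,\dots,\ell$ independently with probability $\pi$. Let $\sigma^{(j)}$ follow $\sigma$ up to user $j$ and $\nu_j$ afterward, and define $\tau^{(j)}$ in the same way. Then $\sigma^{(k)}=\tau^{(k)}$, $\sigma^{(\ell)}=\sigma$ and $\tau^{(\ell)}=\tau$. Passing from $\sigma^{(j-1)}-\tau^{(j-1)}$ to $\sigma^{(j)}-\tau^{(j)}$ moves the mass $g_j(\mc Q)\nu_j(\mc Q')$ from $\mc Q\cup\mc Q'$ to $\mc Q\cup\{j\}\cup\mc Q'$, for every $\mc Q$ and every $\mc Q'\subseteq\{j+1,\dots,\ell\}$. Thus these moves together turn $\tau$ into $\sigma$.

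By (\ref{eq_gap}), $\tau(\mc Q\cup\mc Q')$ is at least a positive constant times $\tau_j(\mc Q)\nu_j(\mc Q')$. So the total mass that leaves any set is an $O(\ell w/r)$ fraction of its $\tau$-mass, and all moves can be made at once. This couples the two laws so that, among the small users, $\mc S$ is $\mc T$ with at most one user $j$ added.

Under this coupling, the leaf state of $\mc S$ exceeds that of $\mc T$ by at least $w_k-w_j-1/2\ge5$, where $w_j$ is read as $0$ if no user is added. The two leaf levels therefore satisfy $s_{\mc T}\le s_{\mc S}-1$. Given the leaves, the large users in $\mc T$ form a uniform $s_{\mc T}$-subset, and those in $\mc S$ form a uniform $(s_{\mc S}-1)$-subset. The first can be placed inside the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm_price}}\label{sec_price}

Lemmas \ref{lem_tree} and \ref{lem_match} give a scheme with $m_K=1$ that attains $V_1(b)+r$. By Lemma \ref{lem_est},
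\[
y_k(\beta_k)\ge5\cdot2\big(\pi r-O(\ell w)\big)\ge1+2z_0\ge1+U_r(b)/r .
\]
So Theorem \ref{thm_d2d} applies and proves (\ref{eq_exact}).

For linear placement, use Theorem \ref{thm_lin} with $n=K-1$, giving users $\ell+1,\dots,K-1$ the prices $2(r-1),\dots,4,2$. By Lemma \ref{lem_rec}, these steps produce $U_r$. Average the resulting bounds over all orders of these users. Each of them then has price $r$, which proves the claim for $m_K=1$.

\subsection{Achievability Proof of Theorem \ref{thm_size}}\label{sec_size}

Take $\pi=\bar m$ and let $x=(z_0,w_1,\dots,w_\ell)$. The scheme for $x$ has a profile of the form $[m'_1,\dots,m'_\ell,m',\dots,m',1]$. Here $m'_k$ is the mean of $p$ at stage $k$, and $m'$ is the mean of $(s-1)/(r-1)$. Each small user stores a bit with conditional probability $\pi+O(\ell w/r)$. So Lemma \ref{lem_est} gives
\begin{equation}\label{eq_prof}
rm'_k=z_0-\pi\bar w_1-(1-\pi)w_k+O(1),\qquad rm'=z_0-\pi\bar w_1+O(1).
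\end{equation}
Let $A(x)\in\mathbb R^{\ell+1}$ be the vector of main terms in (\ref{eq_prof}). The map $A$ is linear and invertible. Let $\mc E$ be a cube of constant size, centered at $0$, that contains the error vectors. The target is $\xi=r(m_1,\dots,m_\ell,\bar m)$.

For $e\in\mc E$, put $x(e)=A^{-1}(\xi-e)$. Its entries satisfy $w_k=r(\bar m-m_k)/(1-\bar m)+O(1)$ and $z_0=\pi r+\pi\bar w_1+O(1)$. Hence $x(e)$ is admissible if $C$ is large.

Let $\Gamma(e)$ be the set of $e'\in\mc E$ for which the profile described by $(A(x(e))+e')/r$ minimizes $b\,\RAD+c$ with parameters $x(e)$. This set is nonempty by (\ref{eq_prof}), and convex because $\RAD$ is convex. The graph of $\Gamma$ is closed, because $V_1(b)$ is continuous in $x$ and a convex function is continuous in the interior of its domain. By Kakutani's fixed point theorem, some $e$ lies in $\Gamma(e)$. For this $e$, the profile $[m_1,\dots,m_\ell,\bar m,\dots,\bar m,1]$ attains (\ref{eq_exact}).

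Finally, let large user $j$ be the sender on a fraction $(m_j-\bar m)/(1-\bar m)$ of the library. These fractions are nonnegative and sum to one. The resulting profile is $\bm m$, and the load and cost are unchanged. This proves (\ref{eq_size}). The statement on $\RL$ follows from Theorem \ref{thm_price}, since $r^2+\sum_k\lambda_k=O(b)$.

\section{Optimality with Linear and Uncoded Placement}\label{sec_conv}

Fix a demand. For a subspace $L$ of $\mathbb F_2^{NF}$, let
\[
h(L)=H(X\mid W+L)/F,
\]
where $W+L$ is the coset that contains the library. The function $h$ is nondecreasing, and it is submodular:
\begin{equation}\label{eq_sub}
h(L+L')+h(L\cap L')\le h(L)+h(L').
\end{equation}
Indeed, $Fh(L)=H(X)+H(W+L\mid X)-NF+\dim L$. The dimension is modular. The conditional entropy is submodular, because $W+(L\cap L')$ is equivalent to the pair $(W+L,W+L')$, and $W+(L+L')$ is a function of either member of the pair.

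Let $\Theta_k$ be the kernel of $Z_k$. Let $O_k$ be the set of vectors in $\Theta_k$ that vanish on file $d_k$. Define
\[
\delta_k(L)=h(L)-h(L\cap O_k)=I(X;Z_k,W_{d_k}\mid W+L)/F .
\]
Since $X_k$ is a function of $Z_k$, the chain rule and Fano's inequality give
\begin{equation}\label{eq_dec}
\delta_k(L)\ge\frac{H(X_k\mid W+L)+\dim\mathrm{pr}_{d_k}(L\cap\Theta_k)}{F}-o(1),
\end{equation}
where $\mathrm{pr}_i$ is the projection on file $i$. We omit the $o(1)$ terms below.

\subsection{Proof of Theorem \ref{thm_lin}}\label{sec_lin}

We construct families of subspaces $(L^k_\beta)_{\beta>0}$ that decrease in $\beta$. Let $L^1_\beta$ be the whole space for $\beta\le b$, and $\{0\}$ for $\beta>b$. With $\beta^+=\Phi_{k+1}^{-1}(\Phi_{k+1}(\beta)+\lambda_k)\ge\beta$, put
\begin{equation}\label{eq_flag}
L^{k+1}_\beta=(L^k_\beta\cap O_k)+L^k_{\beta^+}.
\end{equation}
The two summands intersect in $L^k_{\beta^+}\cap O_k$. So (\ref{eq_sub}) gives
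\[
h(L^{k+1}_\beta)\le h(L^k_\beta)-\delta_k(L^k_\beta)+\delta_k(L^k_{\beta^+}).
\]
Integrate over $\beta>0$. Since $\theta_k(\beta^+)=\beta$, the last term integrates to $\int\delta_k(L^k_\beta)\,d\theta_k(\beta)$. Hence
\begin{equation}\label{eq_ent}
\int h(L^k_\beta)\,d\beta-\int h(L^{k+1}_\beta)\,d\beta\ge\int\delta_k(L^k_\beta)\,dy_k(\beta).
\end{equation}

Let $D(L)=\dim L/(NF)$ and $\kappa(\beta)=D(L^k_\beta)-D(L^k_\beta\cap O_k)$. Then $0\le\kappa\le m_k+1/N$. By (\ref{eq_flag}), $D(L^{k+1}_\beta)=D(L^k_\beta)-\kappa(\beta)+\kappa(\beta^+)$, and so
\begin{equation}\label{eq_dim}
\int D(L^{k+1}_\beta)\,dV_{k+1}=\int D(L^k_\beta)\,dV_{k+1}-\int\kappa\,d\big(V_{k+1}-V_{k+1}\circ\theta_k\big).
\end{equation}

Now draw the demands independently and uniformly from $[N]$. The family $L^k$ depends only on $d_1,\dots,d_{k-1}$. Every subspace $L$ satisfies $\sum_i\dim\mathrm{pr}_i(L)\ge\dim L$. Thus (\ref{eq_dec}) and $dy_k\ge0$ give
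\begin{equation}\label{eq_gain}
\mathbb E\int\delta_k(L^k_\beta)\,dy_k\ge\mathbb E\int\big(D(L^k_\beta)-\kappa(\beta)\big)\,dy_k .
\end{equation}
Define $G_k=\mathbb E\big[\int h(L^k_\beta)\,d\beta-\int D(L^k_\beta)\,dV_k\big]$. Combining (\ref{eq_ent})--(\ref{eq_gain}) with $V_k=V_{k+1}+y_k$ and (\ref{eq_price}), we get
\[
G_k-G_{k+1}\ge-\mathbb E\int\kappa(\beta)\,d\min\{\Phi_{k+1}(\beta),\lambda_k\}\ge-\lambda_k(m_k+1/N).
\]
Sum over $k\in[n]$. Since $G_1\le bR-V_1(b)$ and $G_{n+1}\ge0$, the theorem follows.

\subsection{Proof of Theorem \ref{thm_d2d}}\label{sec_d2d}

Draw $\bm d$ uniformly among the demands with distinct entries. Let $a_{\mc S}$ be the fraction of library bits stored by exactly the users in $\mc S$. Let $t(\mc S)$ be the number of large users in $\mc S$. All subspaces are now spanned by bits, and we identify them with sets of bits.

\emph{Small users.} Apply (\ref{eq_flag}) for $k\in[\ell]$. Let $\omega_k(\mc S)\in[\beta_k,b]$ be obtained from $b$ by applying $\theta_i$ for $i\in\mc S\cap[k-1]$ in increasing order. Take a bit with caching set $\mc S$, outside the files $d_1,\dots,d_{k-1}$. It lies in $L^k_\beta$ exactly when $\omega_k(\mc S)\ge\beta$.

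Let $M$ be the set of bits in the files requested by large users, and let $\eta_k=H(X_k\mid W+M)/F$. Then $M\subseteq L^k_\beta$ for $\beta\le\beta_k$. Sum (\ref{eq_ent}) over $k$ and use (\ref{eq_dec}). Each $d_k$ is uniform on $[N]$, so
\begin{equation}\label{eq_small}
bR\ge\sum_{\mc S}a_{\mc S}\sum_{k\in[\ell]\setminus\mc S}y_k(\omega_k(\mc S))+\mathbb E\Big[\sum_{k\le\ell}y_k(\beta_k)\eta_k+\int h(L^{\ell+1}_\beta)\,d\beta\Big].
\end{equation}

\emph{Large users.} Write $\omega=\omega_{\ell+1}(\mc S)$ and $t=t(\mc S)$. Set
\[
Y(\mc S)=\frac{\big(U_r(\omega)+r-rt\big)_+}{r-t}\quad(t<r),\qquad Y(\mc S)=0\quad(t=r).
\]
Definition (\ref{eq_U}), and in particular $U_r\le r(r-1)$, gives
\begin{equation}\label{eq_Y}
tY\le\omega,\qquad(r-t)Y\ge U_r(\omega)+r-rt,\qquad Y\le1+U_r(b)/r .
\end{equation}
Call a bit \emph{wanted} if it lies in a file $d_j$ with $j>\ell$ and is not stored by user $j$. For a wanted bit $e$, write $Y_e,t_e,\omega_e$ for the values at its caching set. For $v>0$, let $M_v$ be the set of wanted bits with $Y_e\ge v$.

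List the wanted bits in decreasing order of $Y_e$. Let $x_e\ge0$ be the increase of $h$ when $e$ is added to its predecessors. By submodularity, $x(L)\le h(L)$ for every set $L$ of wanted bits, with equality for $L=M_v$. A wanted bit lies outside $O_j$ for exactly $t_e+1$ large users $j$. Therefore
\[
\sum_{j>\ell}\delta_j(M_v)\le\sum_{e\in M_v}(t_e+1)x_e=h(M_v)+\sum_{e\in M_v}t_ex_e .
\]
On the other hand, (\ref{eq_dec}) and subadditivity of entropy give
\[
\sum_{j>\ell}\delta_j(M_v)\ge\frac{|M_v|}{F}+h(M_v)-\sum_{k\le\ell}\eta_k .
\]
Cancel $h(M_v)$ and integrate over $0<v\le1+U_r(b)/r$. By (\ref{eq_Y}) and the hypothesis of the theorem,
\[
\frac1F\sum_eY_e\le\sum_e\omega_ex_e+\sum_{k\le\ell}y_k(\beta_k)\eta_k\le\int h(L^{\ell+1}_\beta)\,d\beta+\sum_{k\le\ell}y_k(\beta_k)\eta_k .
\]
The left side has expectation $\sum_{\mc S}a_{\mc S}(r-t(\mc S))Y(\mc S)$. Substituting in (\ref{eq_small}) and using (\ref{eq_Y}), we get
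\[
bR\ge\sum_{\mc S}a_{\mc S}\Big[\sum_{k\in[\ell]\setminus\mc S}y_k(\omega_k(\mc S))+U_r(\omega_{\ell+1}(\mc S))+r-r\,t(\mc S)\Big].
\]
Finally, $V_k=y_k+V_{k+1}$, and $V_k\le\lambda_k+V_{k+1}\circ\theta_k$ by (\ref{eq_price}). Use the first relation for $k\notin\mc S$ and the second for $k\in\mc S$. This shows that the bracket is at least $V_1(b)+r-\lambda(\mc S\cap[\ell])-r\,t(\mc S)$. The memory constraints now give (\ref{eq_d2d}).

\section{Hardness of the Trade-off}\label{sec_hard}

We reduce from SUBSET SUM, which is NP-complete \cite{Karp}. The input consists of positive integers $a_1,\dots,a_n$ and a target $a_0$, with $1\le a_0\le a([n])<2^h$. In this section $h$ and $L$ denote integers.

Users $1,\dots,n$ carry the items in the fractional parts of their weights. Another $L$ small users create one very weak corner in $V_{n+1}$. Because this corner is weak, the first $n$ steps act almost as exact translations, and they copy it to every subset sum.

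\subsection{The Prices}

Put
\[
L=h+3,\quad\ell=n+L,\quad\varepsilon=\frac1{4L},\quad\alpha=\frac\varepsilon8,\quad\gamma=2^{-h}\alpha,\quad f^*=L\varepsilon=\frac14 .
\]
Let $v_k=7(\ell+1-k)$. Let $e_k=a_k\gamma$ for $k\le n$, and $e_k=\varepsilon$ for $n<k\le\ell$. Write $E_k=\sum_{j\ge k}e_j$, so that $E_{n+1}=f^*$ and $E_1<f^*+\alpha$. Let $r$ be an even integer of order $\ell^4$, with a large enough constant. Define
\[
A'_k=2r+2\sum_{j\ge k}v_j,\qquad A_k=A'_k+2E_k,\qquad\lambda_k=A_{k+1}v_k+A'_{k+1}e_k .
\]
Then $w_k=v_k+e_k+O(\ell^3/r)$. So $(B(r/2+f),\bm\lambda)$ is admissible with $\pi=1/2$ for all $f\in[0,1]$.

We write states as $i+f$. At stage $k$, the integer $i$ ranges over the values $r/2-v(\mc Q)$ with $\mc Q\subseteq[k-1]$.

\begin{lemma}\label{lem_affine}
For $f\in[E_k,1]$, we have $\Phi_k(i+f)=A_ki+A'_kf+D_k$ with a constant $D_k$. For $k\le\ell$, also $\theta_k(i+f)=(i-v_k)+(f-e_k)$.
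\end{lemma}
\begin{proof}
The case $k=\ell+1$ is (\ref{eq_leaf}). Assume the claim for $k+1$. Since $f-e_k\ge E_{k+1}$, the values of $\Phi_{k+1}$ at $i+f$ and at $(i-v_k)+(f-e_k)$ differ by exactly $\lambda_k$. This identifies $\theta_k$. Next, $B(i+f)=i(i+1)+2(i+1)f$ for $f\in[0,1]$. Therefore
\[
y_k=2(v_k+e_k)\,i+2v_kf+\text{const},
\]
and $\Phi_k=\Phi_{k+1}+y_k$ has the stated form.
\end{proof}

\subsection{Corners at the Subset Sums}

By (\ref{eq_u}), $u_k(z)$ is a nondecreasing function of the values $s/r$ at the leaves below the state $z$. Both partial derivatives of $q/(1+q-p)$ are $1/2+O(\ell w/r)$ in the range of Lemma \ref{lem_est}. By monotonicity, they stay in this range when we interpolate between the leaf values of two ordered states in $I_k$. Consequently,
\begin{equation}\label{eq_sens}
\text{raising one leaf level by one raises }u_k\text{ by between }\frac{2^{-(\ell+1-k)}}{2r}\text{ and }\frac{2\cdot2^{-(\ell+1-k)}}{r}.
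\end{equation}
By (\ref{eq_estt}), every composition of the maps $\theta_j$ along the tree is $2$-Lipschitz.

Call a leaf \emph{special} if its path chooses all of the users $n+1,\dots,\ell$.

\begin{lemma}\label{lem_shift}
Let $k\le n+1$ and $f\in[f^*-2\alpha,1]$. Only special leaves below $i+f$ can have levels different from their levels at $f=1$, and they can be lower only by one. For $k\le n$ and $f-e_k\ge f^*-2\alpha$,
\begin{equation}\label{eq_shift}
\theta_k(i+f)=(i-v_k)+(f-e_k)+O(2^{-L}\alpha/r).
\end{equation}
\end{lemma}
\begin{proof}
For $f\ge E_k$, Lemma \ref{lem_affine} shows that the leaf that chooses $\mc S\subseteq\{k,\dots,\ell\}$ has state $i-v(\mc S)+f-e(\mc S)$. At $f=E_k$, the quantity $f-e(\mc S)$ is nonnegative, and it is at least $\varepsilon$ unless the leaf is special. Lowering $f$ to $f^*-2\alpha$ moves each leaf by at most $6\alpha<\varepsilon$. This proves the first claim.

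A fraction $2^{-L}$ of the leaves are special. So (\ref{eq_sens}) gives $|u_k(i+f)-u_k(i+1)|\le2^{1-L}/r$. Since $d\Phi_k/df=2(i+1)/u_k$, this slope is $A'_k+O(2^{-L})$. Thus $\Phi_k$ is within $O(2^{-L}\alpha)$ of the affine function in Lemma \ref{lem_affine} for all these $f$. Applying this to $\Phi_{k+1}$, whose slope is at least $r$, gives (\ref{eq_shift}).
\end{proof}

Let the root state be $r/2+f$, with $f\in[f^*,f^*+\alpha]$. Consider the path that chooses $\mc Q\subseteq[n]$. By (\ref{eq_shift}), its state at stage $n+1$ has fractional part $f-a(\mc Q)\gamma$, up to an error $O(n2^{-L}\alpha/r)\le\gamma/8$.

By Lemma \ref{lem_affine}, the special leaf below this state is an integer when that fractional part equals $f^*$. So this leaf has its higher level exactly when the fractional part exceeds $f^*$. Its level therefore changes at a value of $f$ within $\gamma/8$ of $f^*+a(\mc Q)\gamma$. No other leaves change level.

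Put $b_0=B(r/2+f^*+a_0\gamma)$ and $\Delta=(r/2+1)\gamma$. The interval $[b_0-\Delta,b_0+\Delta]$ corresponds to $|f-f^*-a_0\gamma|\le\gamma/2$. Let
\[
\Xi=2V_1(b_0)-V_1(b_0-\Delta)-V_1(b_0+\Delta).
\]
If no subset sums to $a_0$, then $u_1$ is constant on this interval and $\Xi=0$. Otherwise, by (\ref{eq_sens}), $u_1$ rises by at least $2^{-\ell-1}/r$ across $[b_0-\Delta/4,b_0+\Delta/4]$. The slope $V_1'=1/u_1-1$ falls by at least as much, so
\begin{equation}\label{eq_Xi}
\Xi\ge\frac{3\Delta}{4}\cdot\frac{2^{-\ell-1}}{r}\ge2^{-\ell-3}\gamma .
\end{equation}
Hence three values of $V_1$, each computed to polynomially many bits, decide the instance.

\subsection{Proof of Theorem \ref{thm_hard}}

We use the following result \cite[Sec.~4.3]{GLS}. Suppose that a convex body is given by a weak membership oracle, an inscribed ball and an outer radius. Then a linear function can be optimized over it within $\epsilon$, in oracle time polynomial in the encoding length and $\log(1/\epsilon)$.

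Let $R^*$ be $\RA$ or $\RAD$, with $N=K=\ell+r$. By Theorem \ref{thm_price}, $V_1(b)+r$ is the minimum of the convex function $bR^*+c$. By (\ref{eq_prof}), the scheme with equal slices is a minimizer in the cube $[1/4,3/4]^K$. Since $R^*$ is convex and lies in $[0,K]$ on $[1/8,7/8]^K$, it is Lipschitz on the smaller cube, with a constant polynomial in $K$.

An algorithm that approximates $R^*$ thus gives a weak membership oracle for the set
\[
\{(\bm m,R):\bm m\in[1/4,3/4]^K,\ R^*(\bm m)\le R\le K+1\}.
\]
Optimizing $bR+c(\bm m)$ over this set yields $V_1(b)$ to polynomially many bits. All parameters have polynomial encoding length, so this decides SUBSET SUM in polynomial time.

For server-based delivery, fix $m_K=1$ and use the cube in the other coordinates. The same argument then applies to $\RL$, once $N$ is chosen so that $(r^2+\sum_k\lambda_k)/N\le2^{-\ell-8}\gamma$. Such an $N$ has polynomially many digits. Profiles with $m_K=1$ are special D2D profiles, so the D2D problem for $\RL$ is hard as well.

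Finally, take $a_k=2^{k-1}$ and $h=n$, so that $K=O(n^4)$. Every integer $a_0\in[2^n-1]$ is a subset sum. By (\ref{eq_Xi}), $V_1$ has at least $2^n$ different slopes at admissible values of $b$. Where $V_1$ is differentiable, every minimizer in (\ref{eq_exact}) has load $V_1'(b)$, and some minimizer is an extreme point of the epigraph of $R^*$. Hence there are at least $2^n$ corner points.

\section{Discussion}\label{sec_disc}

\subsection{D2D Delivery and Server-Based Delivery}

In the region of Theorem \ref{thm_size}, the load does not depend on how the large users divide their memory, as long as each has at least $\bar m$. It equals the server-based load for the $K-1$ cache sizes $m_1,\dots,m_\ell,\bar m,\dots,\bar m$. Thus the absence of a server costs exactly one library of memory among the large users. This extends a relation found in \cite{IZY} at level $0$. Theorem \ref{thm_d2d} allows a user to decode a bit jointly from several senders, so such decoding brings no gain in this region.

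\subsection{Scope of the Results}

The hard instances have $\Theta(K^{1/4})$ distinct cache sizes, and they require exponentially fine precision. Theorem \ref{thm_hard} therefore rules out an efficient exact solution, but not an approximation scheme whose running time is polynomial in the inverse of the error.

We do not know whether $\RA=\RAD$ for every profile. Our proof of Lemma \ref{lem_match} needs the cache sizes to be separated but close to one another. For linear placement, we have exact results only when one user holds the library. Finally, (\ref{eq_flag}) uses sums of subspaces, so our argument does not settle the complexity of the optimal load under nonlinear placement.

\section{Conclusions}\label{sec_concl}

We have given a recursive lower bound on the load of coded caching with arbitrary cache sizes, and a tree scheme based on the same recursion. Together they determine the D2D load with uncoded placement on a full-dimensional set of profiles with many distinct sizes. The resulting trade-off has superpolynomially many corner points, and evaluating it is NP-hard. For general heterogeneous networks, the natural remaining goals are approximation schemes and bounds for nonlinear placement.

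\appendices

\section{Proof of Lemma \ref{lem_rec}}\label{app_rec}

The function $\Phi_{k+1}$ is concave with slope at least $1$. So $u_{k+1}$ is nondecreasing and lies in $(0,1]$ for $b>0$. Differentiating (\ref{eq_step}) gives
\[
\theta_k'(b)=\frac{u_{k+1}(\theta_k(b))}{u_{k+1}(b)}\in[0,1].
\]
This also holds where $\theta_k=0$. Hence $\theta_k$ and $y_k$ are nondecreasing, and $\Phi_k'=\Phi_{k+1}'+1-\theta_k'$ gives (\ref{eq_u}). For $0\le p\le q\le1$ and $q>0$, the function $q/(1+q-p)$ is nondecreasing in both variables and is at most $1$. So $u_k$ is nondecreasing and at most $1$, and $V_k$ is concave and nondecreasing.

By (\ref{eq_U}), $b+U_r(b)$ equals $2rz$ for $z\le r$, and equals $b+r(r-1)$ for $z\ge r-1$. Take $\lambda=2r$. For $z\le r$, we get $\theta(z)=(z-1)_+$ and $y=B(z)-B((z-1)_+)=2z$. For $z\ge r$, we get $y=2r$. Thus $b+\mathsf T_{2r}U_r(b)$ equals $2(r+1)z$ for $z\le r$, and equals $b+r(r+1)$ for $z\ge r$. This is $b+U_{r+1}(b)$.

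\begin{thebibliography}{99}

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{JCM} M.~Ji, G.~Caire, and A.~F. Molisch, ``Fundamental limits of caching in wireless D2D networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016.

\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' arXiv:2001.04810.

\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{Yapar} \c{C}.~Yapar, K.~Wan, R.~F. Schaefer, and G.~Caire, ``On the optimality of D2D coded caching with uncoded cache placement and one-shot delivery,'' arXiv:1901.05921.

\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' arXiv:1702.04563.

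\bibitem{Wang} S.~Wang, W.~Li, X.~Tian, and H.~Liu, ``Coded caching with heterogenous cache sizes,'' arXiv:1504.01123.

\bibitem{Yang} Q.~Yang and D.~G\"und\"uz, ``Coded caching and content delivery with heterogeneous distortion requirements,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, 2018.

\bibitem{Daniel} A.~M. Daniel and W.~Yu, ``Optimization of heterogeneous coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

\bibitem{IZYserver} A.~M. Ibrahim, A.~A. Zewail, and A.~Yener, ``Coded caching for heterogeneous systems: An optimization perspective,'' \emph{IEEE Trans. Commun.}, vol.~67, no.~8, 2019.

\bibitem{Cao} D.~Cao, D.~Zhang, P.~Chen, N.~Liu, W.~Kang, and D.~G\"und\"uz, ``Coded caching with heterogeneous cache sizes and link qualities: The two-user case,'' arXiv:1802.02706.

\bibitem{Umbrella} P.~Krishnan, L.~Natarajan, and V.~Lalitha, ``An umbrella converse for data exchange: Applied to caching, computing, and shuffling,'' arXiv:2010.10459.

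\bibitem{IZY} A.~M. Ibrahim, A.~A. Zewail, and A.~Yener, ``Device-to-device coded caching with distinct cache sizes,'' arXiv:1903.08142.

\bibitem{Asghari} S.~M. Asghari, Y.~Ouyang, A.~Nayyar, and A.~S. Avestimehr, ``An approximation algorithm for optimal clique cover delivery in coded caching,'' \emph{IEEE Trans. Commun.}, vol.~67, 2019.

\bibitem{CDC} S.~Li, M.~A. Maddah-Ali, Q.~Yu, and A.~S. Avestimehr, ``A fundamental tradeoff between computation and communication in distributed computing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018.

\bibitem{Edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.

\bibitem{PK} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983.

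\bibitem{Duursma} I.~M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178.

\bibitem{Tian} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.

\bibitem{Karp} R.~M. Karp, ``Reducibility among combinatorial problems,'' in \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\end{thebibliography}

\end{document}
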